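\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dl}{\boldsymbol{\delta}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Anti}{\operatorname{Anti}}
\newcommand{\Var}{\operatorname{Var}}

\title[Rough and symmetric-Stratonovich integrals]{A dyadic proof of the equality of rough and symmetric-Stratonovich integrals for singular covariance Gaussian processes}
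\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ohashi and Russo which identifies the stochastic rough integral with the symmetric-Stratonovich integral for Gaussian noises of singular covariance. The L\'evy area is expanded dyadically, and each generation is estimated by one Gaussian integration by parts and the diagonal dominance of the covariance matrix of the increments. The argument needs no regularity of the Malliavin derivative in its time variables and no pointwise bound on the singular kernel. The same lemmas also give the Stratonovich-Skorohod formula and the convergence rate obtained by those authors for fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous Gaussian process $X$ on $[0,T]$ with values in $\R^d$, together with a second-order process $\XX$ which stands for its iterated integrals. Write $\mathbf X=(X,\XX)$ and $X_{s,t}=X_t-X_s$. Calculus via regularization offers two ways of integrating a process $Y$ against $X$. The symmetric-Stratonovich integral of \cite{rv} uses only the increments of the noise:
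\begin{equation}\label{sym}
\int_0^tY_s\,d^0X_s=\lim_{\epsilon\downarrow0}\frac1{\epsilon}\int_0^t\frac{Y_s+Y_{s+\epsilon}}2\cdot X_{s,s+\epsilon}\,ds\quad(\text{in probability}).
\end{equation}
The stochastic rough integral of \cite{gort}, modelled on \cite{lyons,gub}, also uses $\XX$ and a derivative $Y'$ of $Y$ with respect to $X$:
\begin{equation}\label{rough}
\int_0^tY_s\,d\mathbf X_s=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^t\big(Y_s\cdot X_{s,s+\epsilon}+Y'_s\cdot\XX_{s,s+\epsilon}\big)ds\quad(\text{in probability}).
\end{equation}

For semimartingale noises, the two integrals are compared in \cite{gort}. For Gaussian noises, Liu, Selk and Tindel \cite{lst} prove that trapezoidal sums converge to the rough integral when $Y'$ is itself controlled in the pathwise sense. Formulas relating rough and Skorohod integrals are found in \cite{cl,st,liu}. Ohashi and Russo \cite{or} replace the pathwise control of $Y'$ by conditions on its first Malliavin derivative, and they show that (\ref{sym}) and (\ref{rough}) are then equivalent. Their noises have a covariance $R$ whose mixed derivative $\partial^2R$ is non-positive off the diagonal, as for fractional and bifractional Brownian motions of low regularity. The purpose of this article is to prove their theorem by a much shorter argument.

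\subsection{Summary of the main results}
The exponent $H$ below is the one in the bound $\E|X_{s,t}|^2\lesssim|t-s|^{2H}$. In the notation of \cite{or}, $H=\frac\alpha2+1$. We first state the result informally.

\begin{theorem}\label{intro1}
Let $X$ be a Gaussian process of the above type with $\frac13<H<\frac12$, and let $(Y,Y')$ be stochastically controlled by $X$. Suppose that, for some $p>2$, $Y'_s$ is bounded in $\DD^{1,p}$ and $\D_vY'_s$ is bounded in $L^p(\mathbb P)$. Then (\ref{sym}) exists if and only if (\ref{rough}) does, and the two are equal.
\end{theorem}

The precise version is Theorem \ref{main}. It contains the main theorem of Ohashi and Russo \cite[Theorem 4.1]{or}, and it dispenses with several of their hypotheses (Remark \ref{compare}). Their second result \cite[Theorem 4.2]{or} is a Stratonovich-Skorohod formula with a convergence rate. It follows quickly from our lemmas, so we include it as Theorem \ref{rate}. Statements of \cite{or} are numbered as in the arXiv version, and none of them is used in our proofs.

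\subsection{Idea of the proofs}
As observed in \cite{or}, Theorem \ref{intro1} reduces to showing that
\begin{equation}\label{goal}
\frac1\epsilon\int_0^tY'_s\cdot\Anti(\XX_{s,s+\epsilon})\,ds\longrightarrow0.
\end{equation}
In \cite{or}, this quantity is written as a Skorohod integral plus a trace. The norm of the Skorohod integrand consists of singular integrals in up to four time variables. These are treated region by region, according to the order of the variables, with uniform integrability arguments. This is the long part of the proof.

We expand the area before integrating by parts. The quantity in (\ref{goal}) is an average of finite sums of weighted areas. After a dyadic expansion, the generation of mesh $h$ is a sum of $O(1/h)$ terms $F\,X^i(J)X^j(I)$. Here $i\ne j$, the factors $X^i(J)$ and $X^j(I)$ are increments over intervals of length at most $h$, and the intervals $I$ are disjoint. One integration by parts bounds this sum by $h^{2H-\frac12}+h^{3H-1}$. Both terms come from the same one-line inequality, Lemma \ref{basic}. It remains to sum a geometric series. The same expansion constructs $\XX$, so no singular integral has to be estimated in the proof of Theorem \ref{intro1}.

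The ingredients have the following sources. The reduction to (\ref{goal}), the Skorohod representation of the area and the splitting into a divergence and a trace are taken from \cite{or}; such splittings go back to \cite{np}. Formula (\ref{inner}) for the inner product is due to Kruk and Russo \cite{kr}. Row sums of the covariance matrix of the increments are the basis of the mixed $(1,\rho)$-variation estimates of Friz, Gess, Gulisashvili and Riedel \cite{fggr}, and Lemma \ref{steps} is a Hilbert-valued form of an argument in their Section 1. Dyadic constructions of the area are classical, see \cite{cq}, and Lemma \ref{dyadic} is close to the construction of the Skorohod integral in \cite{fp}. Weighted sums of second chaos variables are studied through integration by parts in \cite{nourdin,an}. Our contribution is to combine these tools so that the analysis by regions disappears.

Section \ref{prel} fixes the definitions. Section \ref{gauss} contains the Gaussian estimates and the construction of $\XX$. The results are stated in Section \ref{results} and proved in Sections \ref{proof1} and \ref{proof2}.

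\section{Preliminaries}\label{prel}

A dot denotes the Euclidean product of two vectors or of two matrices, $e_1,\dots,e_d$ is the canonical basis of $\R^d$, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. We write $a\lesssim b$ if $a\le Cb$, with $C$ independent of the time variables, of the intervals and of their number. Processes are jointly measurable, integrands have integrable paths, and time arguments outside $[0,T]$ are replaced by the nearest endpoint. Unless indicated otherwise, an \emph{interval} is a set $I=(s,t]\subset(0,T]$. We then put $Y(I)=Y_{s,t}=Y_t-Y_s$ and $\XX(I)=\XX_{s,t}$. The symmetric and antisymmetric parts of a matrix are denoted by $\Sym$ and $\Anti$.

\begin{definition}
The pair $\mathbf X=(X,\XX)$ is a \textbf{geometric process} if, almost surely for each $s\le u\le t$,
\begin{equation}\label{chen}
\XX_{s,t}-\XX_{s,u}-\XX_{u,t}=X_{s,u}\otimes X_{u,t},\qquad \Sym(\XX_{s,t})=\tfrac12X_{s,t}\otimes X_{s,t}.
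\end{equation}
\end{definition}

\begin{definition}
Let $Y$ and $Y'$ take values in $\R^d$ and $\R^{d\times d}$, and define $R^Y$ by
$$Y^j_{s,t}=\sum_iY'^{\,ij}_sX^i_{s,t}+R^{Y,j}_{s,t}.$$
The pair is \textbf{stochastically controlled}, written $(Y,Y')\in\mathcal D_X(\R^d)$, if for each $t\in[0,T]$
\begin{equation}\label{orth}
\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^tR^Y_{s,s+\epsilon}\cdot X_{s,s+\epsilon}\,ds=0\quad(\text{in probability}).
\end{equation}
It is \textbf{rough stochastically integrable} if (\ref{rough}) exists for each $t$. The process $Y$ is \textbf{symmetric-Stratonovich integrable} if (\ref{sym}) exists for each $t$.
\end{definition}

\begin{remark}\label{forms}
Formula (\ref{sym}) is the definition in \cite{gort}, and it is the form for which \cite[Theorem 4.1]{or} is proved. In \cite[Remark 3.1]{or}, it is identified with the limit of
$$I^0(\epsilon,Y,dX)(t)=\frac1{2\epsilon}\int_0^tY_s\cdot X_{s-\epsilon,s+\epsilon}\,ds.$$
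By a change of variable, $I^0(\epsilon,Y,dX)(t)$ differs from the scheme in (\ref{sym}) by
$$\frac1{2\epsilon}\Big(\int_0^\epsilon-\int_t^{t+\epsilon}\Big)Y_s\cdot X_{s-\epsilon,s}\,ds.$$
Since $X$ is uniformly continuous, this tends to zero in probability whenever $Y$ has bounded (for instance, continuous) paths or $\sup_s\E|Y_s|<\infty$.
\end{remark}

\section{The Gaussian space and the basic estimates}\label{gauss}

The components of $X$ are independent copies of a centered continuous Gaussian process $W$ with $W_0=0$ and covariance $R$. We make three assumptions.

\medskip
\noindent\textbf{Assumption A1.} $\kappa(dr):=\partial_rR(r,T)\,dr$ is a finite non-negative measure on $[0,T]$.

\medskip
\noindent\textbf{Assumption A2.} Off the diagonal of $(0,T)^2$, the distribution $\partial^2R=\partial_a\partial_bR$ is a non-positive locally integrable function. We put $\nu(da\,db):=-\partial^2R(a,b)\,da\,db$ there.

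\medskip
\noindent\textbf{Assumption A3.} $\Var(W_{s,t})\lesssim|t-s|^{2H}$, where $\frac14<H<\frac12$.

\begin{example}\label{fbm}
Let $k(x)=H\operatorname{sgn}(x)|x|^{2H-1}$. Fractional Brownian motion of index $H\in(\frac14,\frac12)$ satisfies A1--A3, with $\partial_rR(r,T)=k(r)+k(T-r)$ and $\partial^2R(a,b)=k'(b-a)$.
\end{example}

\subsection{The Hilbert space and its operators}
Following \cite{kr}, set
\begin{equation}\label{inner}
\langle f,g\rangle=\int_0^Tfg\,d\kappa+\int_{a<b}\big(f(a)-f(b)\big)\big(g(a)-g(b)\big)\,\nu(da\,db).
\end{equation}
By A2, the continuity of $R$ and monotone convergence, $\nu((0,s]\times(t,T])=R(s,t)-R(s,T)$ for $s\le t$. Hence
$$\langle\one_{(0,s]},\one_{(0,t]}\rangle=\kappa((0,s])+\nu((0,s]\times(t,T])=R(s,t).$$
Let $L_R$ be the completion of the step functions for (\ref{inner}), and let $L_R(\R^d)=(L_R)^d$. The map $\one_Ie_j\mapsto X^j(I)$ extends to an isonormal Gaussian process on $L_R(\R^d)$. A function which is a limit of step functions for (\ref{inner}) is identified with the corresponding element of $L_R$. Under the assumptions of \cite{or}, this is the function space $L_R$ used there.

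Let $\D=(\D^1,\dots,\D^d)$ be the Malliavin derivative, $\dl$ its adjoint, and $\|\cdot\|_{1,p}$ the norm of the Sobolev spaces $\DD^{1,p}$, scalar or Hilbert-valued. The notation $\D_vF$ presupposes that $\D F$ is represented by a measurable process. Apart from the product rule, we need two standard facts \cite[Section 1.3.1]{nualart}. For $u\in\DD^{1,2}(L_R(\R^d))$ and $Z\in\DD^{1,2}$,
\begin{gather}
\|\dl(u)\|_2^2\le\|u\|_{1,2}^2=\E\|u\|^2+\E\|\D u\|^2,\label{cont}\\
Z\,X^j(I)=\dl(Z\one_Ie_j)+\langle\D^jZ,\one_I\rangle.\label{ibp}
\end{gather}

\subsection{Sums over disjoint intervals}

\begin{lemma}\label{basic}
For every interval $I$ and every measurable process $f$ with paths in $L_R$,
$$\|\langle f,\one_I\rangle\|_p\le2\Var(W(I))\,\sup_v\|f(v)\|_p,\qquad p\ge1.$$
\end{lemma}

\begin{proof}
By (\ref{inner}) and the symmetry of $\nu$,
\begin{equation}\label{pairing}
\langle f,\one_I\rangle=\int_If\,d\kappa+\int_{I\times I^c}\big(f(a)-f(b)\big)\,\nu(da\,db).
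\end{equation}
The choice $f=\one_I$ shows that the non-negative measures on the right have total mass $\kappa(I)+\nu(I\times I^c)=\Var(W(I))$. Apply Minkowski's inequality.
\end{proof}

\begin{lemma}\label{steps}
Let $I_1,\dots,I_N$ be disjoint intervals of length at most $h$, and let $Z_k\in\DD^{1,2}(\R^d)$. Then
$$\Big\|\sum_kZ_k\one_{I_k}\Big\|_{1,2}\lesssim N^{\frac12}h^H\max_k\|Z_k\|_{1,2}.$$
\end{lemma}

\begin{proof}
Lemma \ref{basic} with $f=\sum_l\pm\one_{I_l}$ gives $\sum_l|\langle\one_{I_k},\one_{I_l}\rangle|\lesssim h^{2H}$ for each $k$. The square of the left-hand side is $\sum_{k,l}\langle Z_k,Z_l\rangle_{1,2}\langle\one_{I_k},\one_{I_l}\rangle$, and the claim follows.
\end{proof}

\begin{lemma}\label{products}
Let $i\ne j$ and $p>2$. Let $I_1,\dots,I_N$ be disjoint intervals and $J_1,\dots,J_N$ arbitrary intervals, all of length at most $h$. If $\|F_k\|_{1,p}\le A$ and $\sup_v\|\D_vF_k\|_p\le B$ for all $k$, then
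$$\Big\|\sum_kF_k\,X^i(J_k)X^j(I_k)\Big\|_2\lesssim A\,N^{\frac12}h^{2H}+B\,Nh^{3H}.$$
\end{lemma}

\begin{proof}
Put $Z_k=F_kX^i(J_k)$, so that $\D Z_k=X^i(J_k)\D F_k+F_k\one_{J_k}e_i$. Every moment norm of the Gaussian variable $X^i(J_k)$ is $O(h^H)$, so H\"older's inequality gives $\|Z_k\|_{1,2}\lesssim Ah^H$. Since $i\neq j$, (\ref{ibp}) yields
$$\sum_kZ_kX^j(I_k)=\dl\Big(\sum_kZ_k\one_{I_k}e_j\Big)+\sum_kX^i(J_k)\,\langle\D^jF_k,\one_{I_k}\rangle.$$
By (\ref{cont}) and Lemma \ref{steps}, the first term has $L^2$-norm $\lesssim N^{1/2}h^H\cdot Ah^H$. By H\"older's inequality and Lemma \ref{basic}, each of the $N$ remaining terms has $L^2$-norm $\lesssim h^H\cdot Bh^{2H}$.
\end{proof}

\subsection{The second-order process}
For an interval $I$, let $I^n_1,\dots,I^n_{2^n}$ be its subdivision into $2^n$ equal intervals, listed from left to right.

\begin{lemma}\label{dyadic}
Let $Y$ be an $\R^d$-valued process with $\|Y_{a,b}\|_{1,2}\lesssim|b-a|^\gamma$, where $\gamma+H>\frac12$. For $I=(s,t]$, the process $u=(Y-Y_s)\one_I$ belongs to $\DD^{1,2}(L_R(\R^d))$, and in that space
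$$u=\sum_{n\ge1}\sum_{k=1}^{2^{n-1}}Y(I^n_{2k-1})\one_{I^n_{2k}},\qquad\|u\|_{1,2}\lesssim|t-s|^{\gamma+H}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{steps}, the $n$-th term has norm $\lesssim2^{n/2}(2^{-n}|t-s|)^{\gamma+H}$. So the series converges and its sum obeys the stated bound. Its $n$-th partial sum $u^n$ equals $Y_a-Y_s$ on each $I^n_k=(a,b]$, hence $u^n(v)\to u(v)$ in $L^2(\mathbb P)$ for every $v$. Fatou's lemma in (\ref{inner}) gives $\E\|u-u^n\|^2\le\liminf_m\E\|u^m-u^n\|^2\to0$. Thus the sum is $u$.
\end{proof}

Lemma \ref{dyadic} applies to $Y=X^ie_j$ with $\gamma=H$. We may therefore define, as in \cite{or},
\begin{equation}\label{lift}
\XX^{ij}_{s,t}=\dl\big((X^i-X^i_s)\one_{(s,t]}e_j\big)\quad(i\ne j),\qquad\XX^{ii}_{s,t}=\tfrac12(X^i_{s,t})^2.
\end{equation}

\begin{proposition}\label{area}
The pair $(X,\XX)$ is a geometric process, and $\|\XX_{s,t}\|_2\lesssim|t-s|^{2H}$. For $i\ne j$,
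\begin{equation}\label{series}
\XX^{ij}(I)=\sum_{n\ge1}\sum_{k=1}^{2^{n-1}}X^i(I^n_{2k-1})X^j(I^n_{2k})\quad\text{in }L^2(\mathbb P).
\end{equation}
\end{proposition}

\begin{proof}
The diagonal entries are immediate, so let $i\neq j$. By (\ref{ibp}), $\dl(X^i(J)\one_Ie_j)=X^i(J)X^j(I)$ for all intervals $I,J$. With Lemma \ref{dyadic} and (\ref{cont}), this gives the bound and (\ref{series}). With the linearity of $\dl$, it gives the first identity in (\ref{chen}).

The $n$-th partial sum in (\ref{series}) is $\sum_{k<l}X^i(I^n_k)X^j(I^n_l)$. Therefore
$$\XX^{ij}(I)+\XX^{ji}(I)=X^i(I)X^j(I)-\lim_n\sum_kX^i(I^n_k)X^j(I^n_k).$$
By Lemma \ref{products} with $F_k=1$ and $B=0$, the last sum is $O(2^{n(\frac12-2H)})$ in $L^2(\mathbb P)$, so its limit is zero.
\end{proof}

In particular, $(s,t)\mapsto\XX_{s,t}$ is continuous in $L^2(\mathbb P)$, and we fix a jointly measurable version.

\section{Main results}\label{results}

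\begin{theorem}\label{main}
Let $X$ satisfy A1--A3 with $\frac13<H<\frac12$, and let $\XX$ be given by (\ref{lift}). Let $(Y,Y')\in\mathcal D_X(\R^d)$. Suppose that, for some $p>2$, each $Y'_s$ belongs to $\DD^{1,p}(\R^{d\times d})$ and
\begin{equation}\label{hyp}
M:=\sup_{0\le s\le T}\|Y'_s\|_{1,p}+\sup_{0\le s,v\le T}\|\D_vY'_s\|_p<\infty.
\end{equation}
Then, for $0\le t\le T$ and $0<\epsilon\le T$,
\begin{equation}\label{anti}
\Big\|\frac1\epsilon\int_0^tY'_s\cdot\Anti(\XX_{s,s+\epsilon})\,ds\Big\|_2\lesssim M\epsilon^{3H-1}.
\end{equation}
The pair $(Y,Y')$ is rough stochastically integrable if and only if $Y$ is symmetric-Stratonovich integrable. In that case, for each $t\in[0,T]$,
\begin{equation}\label{equal}
\int_0^tY_s\,d\mathbf X_s=\int_0^tY_s\,d^0X_s=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_0^t\big(Y_s\cdot X_{s,s+\epsilon}+Y'_s\cdot\Sym(\XX_{s,s+\epsilon})\big)ds
\end{equation}
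in probability.
\end{theorem}

\begin{remark}\label{compare}
The hypotheses of \cite[Theorem 4.1]{or} imply ours. Assumptions A1, A2 and A3 are contained in Assumptions A, C(i) and C(ii) of that paper, and the range $-\frac43<\alpha<-1$ is $\frac13<H<\frac12$. Condition (2) of their theorem gives (\ref{hyp}), because a continuous $\DD^{1,p}$-valued function on $[0,T]$ is bounded. We do not use their conditions (1) and (3), which concern the regularity of $\D_vY'_s$ in $s$ and in $v$. Nor do we use their Assumptions B, C(iii), C(iv), or the growth bound in C(i).
\end{remark}

The description of $\XX$ as an iterated symmetric integral is a special case of the theorem.

\begin{corollary}\label{iterated}
If $X$ is as in Theorem \ref{main}, then $\XX_{s,t}=\int_s^t(X_r-X_s)\otimes d^0X_r$ for $0\le s\le t\le T$.
\end{corollary}

We turn to the convergence rate. Write $g_s(r)=\operatorname{tr}[\D_rY_s]=\sum_j\D^j_rY^j_s$.

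\begin{theorem}\label{rate}
Let $X$ be a $d$-dimensional fractional Brownian motion with $\frac14<H<\frac12$. Let $Y$ be adapted to $X$, with $Y_s\in\DD^{1,2}(\R^d)$ for all $s$. Suppose that, for some $\frac12-H<\gamma\le H$ and $\eta>1-2H$,
\begin{itemize}
\item $\|Y_{s,t}\|_{1,2}\lesssim|t-s|^\gamma$;
\item $\sup_s\|g_s(0)\|_2<\infty$, and $\|g_s(r)-g_s(r')\|_2\lesssim|r-r'|^\eta$ for $r,r'\in[0,s]$.
\end{itemize}
Then $Y$ is symmetric-Stratonovich integrable and, for each $t\in(0,T]$,
\begin{equation}\label{sko}
\begin{split}
\int_0^tY_s\,d^0X_s={}&\dl(Y\one_{(0,t]})+H\int_0^tg_s(s-)s^{2H-1}ds\\
&+\int_0^t\!\!\int_0^s\big(g_s(r)-g_s(s-)\big)\partial^2R(r,s)\,dr\,ds.
\end{split}
\end{equation}
Moreover, as $\epsilon\downarrow0$,
\begin{equation}\label{speed}
\E\Big|\int_0^tY_s\,d^0X_s-I^0(\epsilon,Y,dX)(t)\Big|^2\lesssim\epsilon^{2\gamma+2H-1}+\epsilon^{2(\eta+2H-1)}.
\end{equation}
If Theorem \ref{main} also applies to $(Y,Y')$, then the rough integral exists and satisfies (\ref{sko}) and (\ref{speed}).
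\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof1}

\noindent\textbf{Step 1: sums of weighted areas.} Fix $i\ne j$. Let $K_1,\dots,K_N$ be disjoint intervals of length at most $\epsilon$, with $N\le2T/\epsilon$. Let $F_1,\dots,F_N$ be entries of $Y'$ taken at arbitrary times. We claim that
\begin{equation}\label{discrete}
\Big\|\sum_{m=1}^NF_m\,\XX^{ij}(K_m)\Big\|_2\lesssim M\epsilon^{3H-1}.
\end{equation}
Expand each area by (\ref{series}); after multiplication by $F_m$, the series still converges in $L^1(\mathbb P)$. The $n$-th generation is
$$\sum_{m=1}^N\sum_{k=1}^{2^{n-1}}F_m\,X^i\big((K_m)^n_{2k-1}\big)X^j\big((K_m)^n_{2k}\big).$$
Put $h=2^{-n}\epsilon$. This sum has at most $T/h$ terms, all its intervals have length at most $h$, and the intervals $(K_m)^n_{2k}$ are disjoint. By Lemma \ref{products} and $H<\frac12$, its $L^2$-norm is
$$\lesssim M\big(h^{2H-\frac12}+h^{3H-1}\big)\lesssim M(2^{-n}\epsilon)^{3H-1}.$$
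Since $3H>1$, summing over $n$ gives (\ref{discrete}).

\medskip
\noindent\textbf{Step 2: averaging over grids.} If $F$ is an entry of $Y'$, then
$$\frac1\epsilon\int_0^tF_s\,\XX^{ij}_{s,s+\epsilon}\,ds=\frac1\epsilon\int_0^\epsilon\sum_{m\ge0:\ x+m\epsilon<t}F_{x+m\epsilon}\,\XX^{ij}_{x+m\epsilon,\,x+(m+1)\epsilon}\,dx.$$
For each $x$, the sum is of the form (\ref{discrete}), its last interval being cut at $T$ if necessary. By Minkowski's inequality, the left-hand side has $L^2$-norm $\lesssim M\epsilon^{3H-1}$. The matrix $\Anti(\XX)$ has zero diagonal and off-diagonal entries $\frac12(\XX^{ij}-\XX^{ji})$, so (\ref{anti}) follows.

\medskip
\noindent\textbf{Step 3: conclusion.} By the definition of $R^Y$ and the second identity in (\ref{chen}),
$$\frac{Y_s+Y_{s+\epsilon}}2\cdot X_{s,s+\epsilon}=Y_s\cdot X_{s,s+\epsilon}+Y'_s\cdot\Sym(\XX_{s,s+\epsilon})+\frac12R^Y_{s,s+\epsilon}\cdot X_{s,s+\epsilon}.$$
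Apply $\frac1\epsilon\int_0^tds$. By (\ref{orth}), the scheme in (\ref{sym}) and the last scheme in (\ref{equal}) differ by a term which tends to zero in probability. By (\ref{anti}), the same is true of the latter scheme and the one in (\ref{rough}). If one of the three converges, then all three converge to the same limit. \qed

\begin{proof}[Proof of Corollary \ref{iterated}]
Take $Y=X^ie_j$, and let $Y'$ be the constant matrix whose only non-zero entry is $Y'^{\,ij}=1$. Then $R^Y=0$ and (\ref{hyp}) holds. By (\ref{chen}), the scheme in (\ref{rough}) equals $\frac1\epsilon\int_0^t(\XX^{ij}_{0,r+\epsilon}-\XX^{ij}_{0,r})\,dr$, which tends to $\XX^{ij}_{0,t}$ by $L^2$-continuity. Theorem \ref{main} gives $\int_0^tX^id^0X^j=\XX^{ij}_{0,t}$. Hence
\[
\int_s^t(X^i_r-X^i_s)\,d^0X^j_r=\XX^{ij}_{0,t}-\XX^{ij}_{0,s}-X^i_sX^j_{s,t}=\XX^{ij}_{s,t}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{rate}}\label{proof2}

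We may assume $\eta\le1$, since for $\eta\ge1$ the first term in (\ref{speed}) dominates. Error terms below are measured in $L^2(\mathbb P)$. Let $4\epsilon\le t$ and $I_s=(s-\epsilon,s+\epsilon]\cap(0,T]$. By (\ref{ibp}),
$$Y_s\cdot X_{s-\epsilon,s+\epsilon}=\dl(Y_s\one_{I_s})+\langle g_s,\one_{I_s}\rangle.$$
Adaptedness gives $g_s(r)=0$ for $r>s$. Both $\|Y_s\|_{1,2}$ and $\|g_s(r)\|_2$ are bounded, so the right-hand side is $O(\epsilon^H)$ by Lemmas \ref{basic} and \ref{steps}. Discarding the values of $s$ within $\epsilon$ of $0$ or $t$, we obtain
\begin{equation}\label{split}
I^0(\epsilon,Y,dX)(t)=\frac1{2\epsilon}\int_\epsilon^{t-\epsilon}\dl(Y_s\one_{I_s})\,ds+\frac1{2\epsilon}\int_\epsilon^{t-\epsilon}\langle g_s,\one_{I_s}\rangle\,ds+O(\epsilon^H).
\end{equation}

\medskip
\noindent\textbf{The Skorohod term.} The first term of (\ref{split}) is the average over $x\in(0,2\epsilon)$ of $\dl(u^x)$, where $u^x=\sum_mY_{s_m}\one_{I_{s_m}}$ and $s_m=x+(2m+1)\epsilon$ runs through $[\epsilon,t-\epsilon]$. Adding one interval at each end, we complete the $I_{s_m}$ to a partition of $(0,t]$ into $N\lesssim1/\epsilon$ intervals of length at most $2\epsilon$. Let $\bar u$ be the step process which equals $Y_a$ on each interval $(a,b]$ of this partition. Lemma \ref{steps} gives
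$$\|u^x-\bar u\|_{1,2}\lesssim N^{\frac12}\epsilon^{\gamma+H}+\epsilon^H.$$
Expanding $Y-\bar u$ on each interval by Lemma \ref{dyadic}, and applying Lemma \ref{steps} to each generation, we get
$$\|Y\one_{(0,t]}-\bar u\|_{1,2}\lesssim\sum_{n\ge1}(2^nN)^{\frac12}(2^{-n}\epsilon)^{\gamma+H}\lesssim\epsilon^{\gamma+H-\frac12}.$$
By (\ref{cont}), the first term of (\ref{split}) is $\dl(Y\one_{(0,t]})+O(\epsilon^{\gamma+H-\frac12})$.

\medskip
\noindent\textbf{The trace term.} Inserting the densities of Example \ref{fbm} in (\ref{pairing}) and collecting the coefficient of $f(r)$, we find
$$\langle f,\one_{(a,b]}\rangle=\int_0^Tf(r)\big(k(r-a)-k(r-b)\big)dr.$$
Put $c_s=g_s(s-)$ and $k_\epsilon(x)=\frac1{2\epsilon}\big(k(x+\epsilon)-k(x-\epsilon)\big)$. For $\epsilon\le s\le t-\epsilon$, it follows that
$$\frac1{2\epsilon}\langle g_s,\one_{I_s}\rangle=c_s\,m_\epsilon(s)+\int_0^s\big(g_s(s-x)-c_s\big)k_\epsilon(x)\,dx,$$
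where $m_\epsilon(s)=\int_0^sk_\epsilon(x)\,dx=\frac1{4\epsilon}\big((s+\epsilon)^{2H}-(s-\epsilon)^{2H}\big)$. By scaling,
$$\int_\epsilon^\infty|m_\epsilon(s)-k(s)|\,ds=C_1\epsilon^{2H},\qquad\int_0^\infty x^\eta|k_\epsilon(x)-k'(x)|\,dx=C_2\epsilon^{\eta+2H-1}.$$
The constants are finite. Indeed, for $\epsilon=1$ the integrands are locally integrable because $\eta+2H>1$, and they are $O(s^{2H-3})$ and $O(x^{\eta+2H-4})$ at infinity. By Minkowski's inequality, the second term of (\ref{split}) is therefore
$$\int_\epsilon^{t-\epsilon}\Big[c_s\,k(s)+\int_0^s\big(g_s(r)-c_s\big)k'(s-r)\,dr\Big]ds+O(\epsilon^{2H}+\epsilon^{\eta+2H-1}).$$
The bracket has $L^2$-norm $\lesssim s^{2H-1}$, so extending the integral to $(0,t)$ costs $O(\epsilon^{2H})$. The resulting integral is the sum of the last two terms of (\ref{sko}).

Since $\gamma+H-\frac12<H$, we have shown that $I^0(\epsilon,Y,dX)(t)$ differs from the right-hand side of (\ref{sko}) by $O(\epsilon^{\gamma+H-\frac12}+\epsilon^{\eta+2H-1})$. Remark \ref{forms} applies because $\sup_s\E|Y_s|<\infty$, and (\ref{sko}) and (\ref{speed}) follow. The last assertion is a consequence of Theorem \ref{main}. \qed

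\end{document}
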